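\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{{\rm dist}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ \ }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{frontmatter}
\title{Uniqueness implies existence and stability for multidimensional BSDEs, up to an arbitrarily small discount}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multidimensional backward stochastic differential equations (BSDEs) whose random generator $g$ is uniformly continuous and of sublinear growth. No Osgood, monotonicity or structure condition is imposed. We prove that if the equation with generator $g+\lam y$ has at most one solution for all data, then for every $\mu<\lam$ the equation with generator $g+\mu y$ is solvable for all data and its solution depends continuously on them. This holds for $L^1$ and for $L^2$ solutions. Hence every generator has a critical rate, below which the equation is well posed and above which uniqueness fails. The proof turns any instability into two exact solutions by convex integration. For deterministic autonomous generators we also give a necessary and sufficient Lyapunov condition for uniform stability. Examples show that the critical rate can be finite, and that uniqueness for a single datum does not imply stability.
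\end{abstract}

\begin{keyword}
Backward stochastic differential equation \sep $L^1$ solution \sep Uniqueness \sep Stability theorem \sep Convex integration \sep Lyapunov function
\MSC[2020] 60H10
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $T>0$ and let $k,d\ge1$ be integers. Let $(B_t)_{t\ge0}$ be a $d$-dimensional Brownian motion with augmented natural filtration $(\F_t)$. Stopping times take values in $[0,T]$ unless stated otherwise, and $\E_\tau$, $\PP_\tau$ denote conditioning on $\F_\tau$. An $\R^k$-valued It\^o process on a stochastic interval $[\rho,\tau]$ is written in the backward form
\[
Y_t=Y_\tau+\int_t^\tau Y^\bullet_s\dd s-\int_t^\tau Y^\circ_s\dd B_s .
\]
Let $I^2$ be the space of such processes with
\[
\|Y\|_2^2:=\E\Big[|Y_\rho|^2+\int_\rho^\tau(|Y^\bullet_s|^2+|Y^\circ_s|^2)\dd s\Big]<\infty .
\]
Let $I^1$ be the space of those with $Y_t=\E_t[Y_\tau+\int_t^\tau Y_s^\bullet\dd s]$ and $\|Y\|_1:=\E[|Y_\tau|+\int_\rho^\tau|Y_s^\bullet|\dd s]<\infty$. Both are Banach spaces. We have $\E\sup|Y|^2\le C\|Y\|_2^2$ and $\sup_t\E|Y_t|\le\|Y\|_1$. By \cite[Lemma 6.1]{BDHPS} and the Burkholder--Davis--Gundy inequality,
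\begin{equation}\label{beta}
\E\Big[\sup|Y|^\beta+\Big(\int_\rho^\tau|Y_s^\circ|^2\dd s\Big)^{\beta/2}\Big]\le C_\beta\|Y\|_1^\beta,\qquad 0<\beta<1 .
\end{equation}

The equation under study is
\begin{equation}\label{bsde}
y_t=\xi+\int_t^T\big(g(s,y_s,z_s)+\lam y_s+f_s\big)\dd s-\int_t^Tz_s\dd B_s ,
\end{equation}
where $\lam\in\R$ and the generator $g$ is random and progressively measurable. Decreasing $\lam$ amounts to adding a discount. For $p\in\{1,2\}$, the data $(\xi,f)$ belong to $\mathbb D^p:=L^p(\F_T)\times L^p({\rm d}\PP\times{\rm d}t)$, with $f$ progressively measurable.

\hd{Definition 1} An $L^p$ solution of \eqref{bsde} is a process $y\in I^p$ satisfying \eqref{bsde} with $z=y^\circ$.

\hd{Definition 2} Property $(U^p_\lam)$ holds if, for every $s<T$ and all data in $\mathbb D^p$, equation \eqref{bsde} has at most one $L^p$ solution on $[s,T]$. Property $(W^p_\lam)$ holds if \eqref{bsde} has exactly one $L^p$ solution on $[0,T]$ for all data in $\mathbb D^p$, and the solution map $\mathbb D^p\to I^p$ is continuous. For $p=2$ we require this map to be uniformly continuous on bounded sets.
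\medskip

Since the work of Pardoux and Peng \cite{PP}, well-posedness of multidimensional BSDEs has been proved under a succession of weaker hypotheses on $g$. These include Mao's condition \cite{Mao}, monotonicity \cite{BDHPS}, Osgood's condition \cite{FJD}, and uniform continuity with a row-wise dependence on $z$ \cite{Ham}. Fan \cite{Fan} treated $L^1$ solutions under a one-sided Osgood condition and proved the first stability theorem for them. Klimsiak and Rzymowski \cite{KR} later obtained a priori estimates for integrable data. In this literature existence and stability rest on an estimate adapted to the hypothesis at hand, and they are usually harder to prove than uniqueness.

For ordinary differential equations no such estimate is needed, because uniqueness implies continuous dependence by Kamke's theorem \cite[Chapter II]{Har}. For forward SDEs, pathwise uniqueness plays the same role \cite{KN}. Jia and Yu \cite{JY} proved the equivalence of uniqueness and continuous dependence for one-dimensional BSDEs, using the comparison theorem. For systems there is in general no comparison theorem, and approximate solutions need not be strongly compact. Bahlali, Mezerdi and Ouknine \cite{BMO} showed that well-posedness holds for a generic bounded continuous generator, but this gives no information about a given one.

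The main purpose of this paper is to prove such a principle for systems. The literal analogue of Kamke's theorem is false, since a unique solution can be unstable (Example 2). What is true is that uniqueness for \emph{all} data implies existence and stability after an arbitrarily small discount:
\[
(U^p_\lam)\ \Longrightarrow\ (W^p_\mu)\qquad\text{for every }\mu<\lam
\]
(Theorem 1). Here $g$ is any uniformly continuous generator of sublinear growth. Thus a uniqueness criterion that tolerates the addition of $\lam y$ yields, within this class, an existence theorem and a stability theorem as well. Our second purpose is to find the exact condition behind the Osgood-type criteria. For deterministic autonomous generators, uniform stability is equivalent to the existence of Lyapunov functions satisfying one explicit differential inequality (Theorem 2).

Theorem 1 is proved by contraposition. An instability gives pairs of approximate solutions whose difference is not small but vanishes at the terminal time. We study the random convex set of differences that can be closed in this way, and show that it contains a ball of a subspace respected by $g$. A positive $\lam$ allows the difference to be switched into this ball at a small rate, and the switches can be chosen to absorb the errors of the approximation. The switched branches are again only approximate, so the procedure is iterated. The limit is a pair of distinct exact solutions.

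Removing errors by repeated fast perturbations is the idea of convex integration; see \cite{DLS}. Convex sets of attainable initial values were used by Wang \cite{Wang} to solve a particular two-dimensional quadratic system. Theorem 2 is in the spirit of Okamura's converse theorem for ODEs \cite{Oka} and of Kendall's convex geometry \cite{Ken}, and its smoothing step follows Krylov \cite{Kry}.

Section 2 collects the estimates that we need. Section 3 states Theorem 1 and reduces it to the construction of two solutions, which is carried out in Section 4. Section 5 contains the Lyapunov criterion and the examples.

\section{Preliminaries}

The following assumption is in force throughout.

\hd{(H)} $g(t,0,0)=0$, and there is a nondecreasing function $\phi$ with $\phi(0)=\phi(0+)=0$ and $\phi(x)\le A(1+x^\alpha)$ for some $A>0$ and $\alpha\in(0,1)$, such that
\[
|g(t,y,z)-g(t,y',z')|\le\phi(|y-y'|+|z-z'|).
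\]

\hd{Remark 1} The condition $g(t,0,0)=0$ is a normalization, since this term can be put into $f$. Under (H), Definition 1 agrees with the usual notions. In particular, an $L^1$ solution in the sense of \cite{BDHPS,Fan} has an integrable drift and is of class (D), so it belongs to $I^1$. The converse follows from \eqref{beta}.
\medskip

The letter $C$ denotes constants depending only on $k,d,T,\phi$ and $\lam$. We often use that $\phi(x)\le\eta+C_\eta x^\alpha$ for every $\eta>0$. In particular, $\phi(|a_n|)\to0$ in $L^2$ whenever $a_n\to0$ in $L^2$. For $\eps\in(0,1]$, let $g^\eps$ be a mollification of $g$ in $(y,z)$ with $|g^\eps-g|\le\eps/2$. It has modulus $\phi$ and a Lipschitz constant $L_\eps$ depending only on $\eps,\phi,k,d$. For an It\^o process $X$ put
\[
G_X(t,y,z):=g(t,X_t+y,X_t^\circ+z)-g(t,X_t,X_t^\circ),
\]
and define $G_X^\eps$ from $g^\eps$ in the same way. Then $G_X$ satisfies (H). We write $G_X(u)$ for the process $G_X(t,u_t,u_t^\circ)$. Two processes $X$ and $X+u$ solve \eqref{bsde} with the same $f$ exactly when $u^\bullet=G_X(u)+\lam u$. We call $X$ the \emph{base} and $u$ the \emph{gap}.

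The first lemma is the standard estimate \cite[Proposition 3.2]{BDHPS}. Its proof is the same on a stochastic interval, and the conditional form follows by multiplying $Y$ by indicators of events in $\F_\rho$.

\hd{Lemma 1} Let $q\in(1,2]$. If $\E\sup|Y|^q<\infty$ and $|Y^\bullet|\le L(|Y|+|Y^\circ|)+\zeta$ on $[\rho,\tau]$, with $\zeta\ge0$, then
\[
\E_\rho\Big[\sup|Y|^q+\Big(\int_\rho^\tau|Y^\circ|^2\dd s\Big)^{q/2}\Big]\le C_{L,q}\,\E_\rho\Big[|Y_\tau|^q+\Big(\int_\rho^\tau\zeta\dd s\Big)^q\Big].
\]

It\^o's formula also gives, for $Y\in I^2$,
\begin{equation}\label{ito}
\E\int_\rho^\tau|Y^\circ|^2\dd s\le\E|Y_\tau|^2+2\,\E\int_\rho^\tau|Y||Y^\bullet|\dd s .
\end{equation}

The next lemma converts errors that are small in mean into errors that are small uniformly. Let $\mu$ be a bounded progressively measurable real process. The \emph{defect} of $u$, with base $X$ and rate $\mu$, is $u^\bullet-G_X(u)-\mu u$. When no rate is mentioned, $\mu=0$.

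\hd{Lemma 2} Let $p=2$, or let $p=1$ and $\mu=0$. Let $u\in I^p$ on $[\rho,\tau]$ have defect $e$, and let $w\in L^2(\F_\tau)$. For every $\eps\in(0,1]$ there is $\hat u\in I^2$ with $\hat u_\tau=w$, with defect bounded by $\eps$, and with
\[
\|\hat u-u\|_p\le m_\eps\big(\|u_\tau-w\|_{L^p}+\|e\|_{L^p}\big).
\]
Here $m_\eps(0+)=0$, and $m_\eps$ does not depend on $X,u,w,\rho,\tau$ and depends on $\mu$ only through its bound.

Suppose moreover that $V$ is an $\F_\rho$-measurable subspace of $\R^k$, that $u$ and $w$ take values in $V$, and that a.e.\ on $[\rho,\tau]$
\begin{equation}\label{respect}
g(t,y+y',z+z')-g(t,y,z)\in V\qquad\text{for all }y,\ z,\ y'\in V,\ z'\in V^d .
\end{equation}
Then $\hat u$ can be taken with values in $V$.

\hd{Proof} Let $\hat u$ solve the Lipschitz BSDE
\[
\hat u^\bullet=G^\eps_X(\hat u)+\mu\hat u+\big(G_X(u)-G^\eps_X(u)\big),\qquad\hat u_\tau=w,
\]
whose last term is bounded. The defect of $\hat u$ is a difference of two values of $g^\eps-g$, so it is bounded by $\eps$. The process $\Delta=\hat u-u$ satisfies $\Delta^\bullet=G_X^\eps(\hat u)-G_X^\eps(u)+\mu\Delta-e$. For $p=2$, Lemma 1 gives the estimate.

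For $p=1$, define $N\in I^1$ by $N_\tau=\Delta_\tau$ and $N^\bullet=-e$, and put $R=\Delta-N$. Fix $q\in(1,2]$ with $\alpha q<1$. We have $R_\tau=0$ and $|R^\bullet|\le\phi(|\Delta|+|\Delta^\circ|)$, so $\E\sup|R|^q<\infty$ by \eqref{beta} and Doob's inequality. Also
\[
|R^\bullet|\le L_\eps(|R|+|R^\circ|)+\phi(|N|+|N^\circ|).
\]
Lemma 1 and \eqref{beta} give $\|R\|_1\le C_\eps(\eta+C_\eta\|N\|_1^\alpha)$ for every $\eta>0$, which proves the estimate.

Finally, $g^\eps$ inherits \eqref{respect}. If we compose the generator of the equation for $\hat u$ with the projection of $(y,z)$ onto $V\times V^d$, it takes values in $V$. The solution then lies in $V$ and solves the original equation.\done

\hd{Definition 3} For $\eps\in(0,1]$, an \emph{$\eps$-pair from $\tau$} consists of $X,u\in I^2$ on $[\tau,T]$ with $|u_T|\le\eps$ and $|u^\bullet-G_X(u)|\le\eps$.
\medskip

Put $c_\tau(X):=\E_\tau\int_\tau^T(|X^\bullet|^2+|X^\circ|^2)\dd s$. By Lemma 1, every $\eps$-pair from $\tau$ satisfies
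\begin{equation}\label{bound}
|u_\tau|^2+c_\tau(u)\le C .
\end{equation}
Stability can be expressed as follows.

\hd{(S)} If $(X^n,u^n)$ are $\eps_n$-pairs from $0$, with $\eps_n\to0$ and $\sup_n\|X^n\|_2<\infty$, then $\|u^n\|_2\to0$.

\hd{Proposition 1} (S) is equivalent to $(W^2_0)$.

\hd{Proof} In the situation of (S), the processes $X^n$ and $X^n+u^n$ solve \eqref{bsde} with $\lam=0$ for bounded data whose difference tends to $0$. So $(W_0^2)$ implies (S).

Assume (S). Let $X^n$ and $X^n+u^n$ be solutions for bounded data whose difference tends to $0$. By Lemma 1, $X^n$ is bounded in $I^2$. Lemma 2, with $w=0$ and $\eps_n\to0$ slowly enough, gives $\eps_n$-pairs $(X^n,\hat u^n)$ with $\|\hat u^n-u^n\|_2\to0$. Hence $\|u^n\|_2\to0$. This proves uniqueness and uniform continuity. For existence, let $Y^n$ solve the equation with generator $g^{1/n}$. Then $Y^n$ solves \eqref{bsde} with a forcing term within $1/n$ of $f$. So $(Y^n)$ is a Cauchy sequence in $I^2$, and its limit is a solution.\done

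\section{Existence and stability of the $L^1$ and $L^2$ solutions under uniqueness}

The main result of the paper is the following.

\hd{Theorem 1} Assume (H) and let $p\in\{1,2\}$. If $(U^p_\lam)$ holds for some $\lam\in\R$, then $(W^p_\mu)$ and $(U^p_\mu)$ hold for every $\mu<\lam$.
\medskip

It rests on the next proposition, which is proved in Section 4.

\hd{Proposition 2} Assume that (S) fails, and let $\lam>0$. Then there are $t_0<T$ and $X,u\in I^2$ on $[t_0,T]$ such that
\[
u^\bullet=G_X(u)+\lam u,\qquad u_T=0,\qquad\PP(u_{t_0}\ne0)>0 .
\]
In particular $(U^2_\lam)$ fails, with $\xi=X_T$ and $f=X^\bullet-g(\cdot,X,X^\circ)-\lam X$.

\hd{Proof of Theorem 1} The substitution $y_t\mapsto e^{\mu t}y_t$ replaces $g$ by $e^{\mu t}g(t,e^{-\mu t}y,e^{-\mu t}z)$, which satisfies (H), and lowers all rates by $\mu$. So we may assume $\mu=0<\lam$. For $p=2$, Propositions 1 and 2 give $(W_0^2)$.

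Let $p=1$. For every $X\in I^1$ the generator $G_X$ has property $(U^2_\lam)$. Indeed, adding $X$ to two of its $L^2$ solutions with common data gives two $L^1$ solutions of \eqref{bsde} with common data. By the case $p=2$, every $G_X$ has property $(W_0^2)$.

Fix $(\xi,f)\in\mathbb D^1$. The generator $g^1$ is Lipschitz and has sublinear growth in $z$. By \cite[Theorem 6.3]{BDHPS}, the equation with generator $g^1$ and these data has an $L^1$ solution $X$. The equation
\[
u^\bullet=G_X(u)+(g-g^1)(\cdot,X,X^\circ),\qquad u_T=0,
\]
has bounded data, so it has a solution $u\in I^2$. Then $Y=X+u$ solves \eqref{bsde} with rate $0$.

Now let $Y^n$ be any $L^1$ solutions for data tending to $(\xi,f)$ in $\mathbb D^1$. Apply Lemma 2 with $p=1$, base $Y$, gap $Y^n-Y$, $w=0$ and $\eps_n\to0$ slowly enough. We get $\hat u^n\in I^2$ with $\|\hat u^n-(Y^n-Y)\|_1\to0$, and $\hat u^n$ solves the equation with generator $G_Y$ for data bounded by $\eps_n$. Property $(W_0^2)$ for $G_Y$ gives $\hat u^n\to0$, so $Y^n\to Y$ in $I^1$. This proves continuity, and a constant sequence gives uniqueness. Thus $(W_0^1)$ holds.

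Finally, $g\one_{[s,T]}$ inherits $(U_\lam^p)$, so it has property $(W^p_0)$. Solutions on $[s,T]$ extend to $[0,s]$ as martingales, and $(U_0^p)$ follows.\done

Two consequences are immediate.

\hd{Corollary 1} Assume (H). For $p\in\{1,2\}$ there is $\lam_p^*\in[-\infty,\infty]$ such that $(W^p_\lam)$ holds for all $\lam<\lam_p^*$, and $(U^p_\lam)$ fails for all $\lam>\lam_p^*$.

\hd{Corollary 2} Assume (H), and $(U^p_\lam)$ for some $\lam>0$. Let $(\xi,f)\in\mathbb D^p$ and $\xi^n\to\xi$ in $L^p$. Let $g_n$ be any generators with $|g_n-g|\le a^n_t$, where $a^n\to0$ in $L^p({\rm d}\PP\times{\rm d}t)$. Then any $L^p$ solutions of the equations with generators $g_n+f$ and terminal values $\xi^n$ converge in $I^p$ to the unique solution with generator $g+f$ and terminal value $\xi$.

\hd{Remark 2} For $p=1$ the convergence in Corollary 2 implies, by \eqref{beta}, the convergence obtained in \cite[Theorem 4]{Fan}. No uniqueness or regularity is required of the $g_n$. A term $A_ty$ with $A$ a bounded progressively measurable matrix may be added to $g$ in Theorem 1, since the substitution $y_t\mapsto S_ty_t$, with $\dot S=SA$ and $S_0=I$, removes it.

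\hd{Remark 3} Assumption (H) does not cover the general growth in $y$ allowed in \cite{BDHPS,Fan}. Also, we do not know whether $(U^p_\lam)$ implies $(W^p_\lam)$ at the one remaining value $\lam=\lam_p^*$.

\section{Construction of two solutions from an instability}

We first describe the gaps that can be closed approximately. The \emph{state} of an $\eps$-pair at $\tau$ is the random vector $(X_\tau,u_\tau,c_\tau(X))\in\R^{2k+1}$. For $m\ge1$, choose a sequence $(\pi_j)$ that is dense in $L^1$ among the states of $(1/m)$-pairs from $\tau$, and put
\[
\C^m_\tau(\omega):=\overline{\{\pi_j(\omega)+(0,0,q):\ j\ge1,\ q\ge0\}},\qquad\C_\tau:=\bigcap_m\C_\tau^m .
\]
These are $\F_\tau$-measurable random closed sets; for their measurability and for measurable selections see \cite[Chapter 14]{RW}. The state of every $(1/m)$-pair lies in $\C_\tau^m$ a.s., so these sets decrease with $m$. The set $\C_\tau$ contains $(x,0,0)$ for every $x$, and $\C_T=\{(x,0,c):c\ge0\}$. An $\F_\tau$-measurable vector $(x,w,c)$ is \emph{admissible at $\tau$} if it lies in $\C_\tau$ and $\E[|x|^2+c]<\infty$.

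\hd{Lemma 3} The following hold almost surely.

(i) $\C_\rho=\C_\tau$ on $\{\rho=\tau\}$.

(ii) If $(x,w,c)$ is admissible at $\tau$, then for every $\eps$ there is an $\eps$-pair from $\tau$ with $X_\tau=x$, $u_\tau=w$ and $c_\tau(X)\le c+\eps$.

(iii) If $(X^n,u^n)$ are $\eps_n$-pairs from $\tau$, with $\eps_n\to0$ and $\sup_n\|X^n\|_2<\infty$, then the distance from their states to $\C_\tau$ tends to $0$ in probability.

(iv) If $(x,w,c)\in\C_\tau$, then $(x+w,-w,2c+C)\in\C_\tau$.

(v) If $(x_i,w_i,c_i)\in\C_\tau$ for $i=1,2$, and $\gamma\in[0,1]$, then
\[
\gamma(x_1,w_1,c_1)+(1-\gamma)(x_2,w_2,c_2)+\big(0,0,\gamma(1-\gamma)|x_1-x_2|^2\big)\in\C_\tau .
\]

\hd{Proof} For (i), multiply pairs by $\one_{\{\rho=\tau\}}$.

For (ii), take the first $j$ for which $\pi_j$ has its first two components within $1/m$ of $(x,w)$ and its third at most $c+1/m$. Paste the corresponding pairs over this $\F_\tau$-measurable partition. The result is in $I^2$ by \eqref{bound} and the integrability of $|x|^2+c$. Add $\F_\tau$-measurable constants so that it starts at $(x,w)$. This changes $u_T$ by at most $1/m$ and the defect by at most $2\phi(2/m)$. Take $m$ large.

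For (iii), the states are bounded in probability. The intersections of $\C_\tau^m$ with a closed ball are compact and decrease to that of $\C_\tau$, which gives the claim.

For (iv), replace $(X,u)$ by $(X+u,-u)$ and use \eqref{bound}.

Statement (v) is clear on $\{\tau=T\}$, so we work on $\{\tau<T\}$. Take two $(1/m)$-pairs from $\tau$ and a rational $\gamma\in(0,1)$. Let $\tau'=\tau+\eta(T-\tau)$. Using $B_{\tau'}-B_\tau$, choose an event in $\F_{\tau'}$ of conditional probability $\gamma$ given $\F_\tau$. After $\tau'$, follow the first pair on this event and the second on its complement. On $[\tau,\tau']$, extend the base as a martingale and the gap by solving $u^\bullet=G_X^{1/m}(u)$. This is again a $(1/m)$-pair.

As $\eta\to0$, the states of the two given pairs at $\tau'$ converge in $L^1$ to their states at $\tau$, and their bases converge in $L^2$. By \eqref{bound}, the drift of the new gap on $[\tau,\tau']$ contributes $O(\sqrt\eta)$. The martingale part of the new base adds the conditional variance of $X_{\tau'}$ to $c_\tau(X)$. So the new state converges in $L^1$ to the combination in (v). Thus (v) holds for $\C_\tau^m$, by taking closures, and hence for $\C_\tau$.\done

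Applying (v) with a second point of the form $(x_2,0,0)$, we obtain
\begin{equation}\label{move}
(x,w,c)\in\C_\tau\ \Longrightarrow\ \big(y,\gamma w,\gamma(c+2|x-y|^2)\big)\in\C_\tau\qquad\text{for all }y\in\R^k,\ \gamma\in[0,\tfrac12].
\end{equation}
Define
\[
\D_\tau:=\{w:(0,w,1)\in\C_\tau\},\qquad V_\tau:={\rm span}\,\D_\tau .
\]
The set $\D_\tau$ is convex and compact, contains $0$, and is bounded by $C$. By \eqref{move},
\begin{equation}\label{scale}
(x,w,c)\in\C_\tau\ \Longrightarrow\ w\in(2+c+2|x|^2)\,\D_\tau\subset V_\tau .
\end{equation}
Together with (iv), this shows that $\D_\tau$ is a neighbourhood of $0$ in $V_\tau$. In the situation of (iii), it follows from \eqref{bound} and \eqref{scale} that
\begin{equation}\label{near}
\dist(u^n_\tau,V_\tau)\to0\quad\text{in }L^2 .
\end{equation}

\hd{Lemma 4} (i) If $V_t=\{0\}$ a.s.\ for every $t\in(0,T)$, then (S) holds.

(ii) Let $\rho\le\tau$, and let $w$ be $\F_\tau$-measurable with values in $\D_\tau$. For every integer $N\ge1$,
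\[
\dist\big(\E_\rho w,\ CN^2\D_\rho\big)\le CN^{\alpha-1}.
\]

(iii) If $\rho\le\tau$, then $V_\tau\subset V_\rho$ a.s.

\hd{Proof} (i) In the situation of (S), \eqref{near} gives $u^n\to0$ in $L^2({\rm d}\PP\times{\rm d}t)$. By \eqref{ito} and \eqref{bound}, the same holds for $(u^n)^\circ$, and then for $(u^n)^\bullet$. Since $|u_T^n|\le\eps_n$, we get $\|u^n\|_2\to0$.

(ii) For $0\le j\le N$, let $U^j$ solve on $[\rho,\tau]$ the BSDE with generator $g^{1/m}$ and terminal value $jw/2$. For $j<N$, the gap $U^{j+1}-U^j$ has defect at most $1/m$ with base $U^j$. By \eqref{move}, the vector $(U^j_\tau,w/2,\frac12+|U^j_\tau|^2)$ is admissible at $\tau$. So Lemma 3(ii) extends $(U^j,U^{j+1}-U^j)$ to a $(1/m)$-pair from $\rho$. By Lemma 1, its state $(x,w',c)$ satisfies $|x|^2+c\le CN^2$.

For almost every $\omega$, choose a subsequence of $m$ along which these $N$ states converge. The limits lie in $\C_\rho$, so their gaps lie in $CN^2\D_\rho$ by \eqref{scale}. So does their average, which is the limit of $(U_\rho^N-U_\rho^0)/N$. On the other hand, by Lemma 1 and Jensen's inequality,
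\[
\big|U^N_\rho-U^0_\rho-\tfrac N2\E_\rho w\big|\le\E_\rho\int_\rho^\tau\phi\big(|U^N-U^0|+|(U^N-U^0)^\circ|\big)\dd s\le CN^\alpha .
\]
Dividing by $N/2$ proves (ii).

(iii) Letting $N\to\infty$ in (ii) gives $\E_\rho w\in V_\rho$. Let $v$ be bounded, $\F_\rho$-measurable and orthogonal to $V_\rho$. Applying this fact to $w\one_{\{\pm\langle v,w\rangle>0\}}$ gives $\langle v,w\rangle=0$. It remains to use countably many $v$ spanning $V_\rho^\perp$ and countably many $w$ dense in $\D_\tau$.\done

We now fix $\lam>0$, and isolate a time interval on which $V_t$ is constant and $\D_t$ contains a ball of controlled radius.

\hd{Proposition 3} Assume that (S) fails. Then there are $t_0<T$, an event $\Omega_0\in\F_{t_0}$ of positive probability, and a continuous adapted process $r$ on $[t_0,T]$ with values in $[0,1]$, vanishing at $T$ and outside $\Omega_0$, with the following properties on $\Omega_0$. Write $V:=V_{t_0}$ and
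\[
\sigma_\delta:=\inf\{t\ge t_0:r_t\le\delta\},\qquad\sigma:=\sigma_0 .
\]

(i) $V\ne\{0\}$ and $\lam(\sigma-t_0)\le\frac12$.

(ii) $\{w\in V:|w|\le r_\tau\}\subset\D_\tau\subset V$ for every stopping time $\tau\ge t_0$.

(iii) If $t_0\le\tau\le\sigma$ and $(x,w,c)$ is admissible at $\tau$, then $\E[|w|\one_{\Omega_0}]\le C(\E[\sigma-\tau])^{1/2}$.

(iv) Condition \eqref{respect} holds a.e.\ on $[t_0,\sigma]$.

\hd{Proof} By Lemma 4(i), $T^*:=\sup\{t:\PP(V_t\ne\{0\})>0\}$ is well defined. Among the times $t\ge T^*-1/(2\lam)$, choose $t_0$ at which $\dim V_{t}$ takes, with positive probability, the smallest possible positive value. Let $\Omega_0$ be the event that it takes this value. Since $V_T=\{0\}$, we have $t_0<T$. For each $t\ge t_0$, Lemma 4(iii) and minimality give $V_t=V$ or $V_t=\{0\}$ a.s.\ on $\Omega_0$.

From now on, all processes on $[t_0,T]$ are set equal to zero outside $\Omega_0$. Let $\Pi$ be the orthogonal projection onto $V$, and $\Pi^\perp=I-\Pi$.

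For rational $t\in(t_0,T)$ and $n\ge1$, let $\Gamma_{t,n}$ be the part of $\Omega_0$ on which $\D_t$ contains the ball of radius $1/n$ of $V$. Then
\[
\bigcup_n\Gamma_{t,n}=\Omega_0\cap\{V_t\ne\{0\}\}.
\]
Let $(v_j)$ be an $\F_{t_0}$-measurable orthonormal basis of $V$, and let $\tau\ge t_0$. Apply Lemma 4(ii) between $\tau$ and $\tau\vee t$ to $w=\pm n^{-1}v_j\one_{\Gamma_{t,n}\cap\{\tau\le t\}}$. On the event $\{\tau\le t,\ \PP_\tau(\Gamma_{t,n})\ge1/l\}$ we find, for every unit vector $v\in V$,
\[
\max_{w\in\D_\tau}\langle v,w\rangle\ge\frac1{CN^2}\Big(\frac1{nl\sqrt k}-CN^{\alpha-1}\Big).
\]
Taking $N$ large, we see that on this event $\D_\tau$ contains a ball of $V$ centred at $0$, with a deterministic radius $\varrho_{n,l}\in(0,1]$. Enumerate the triples $(t,n,l)$ by $i\ge1$ and put
\[
r_s:=\sum_{i}2^{-i}\varrho_{n,l}\,\frac{(t-s)^+}{T}\,\Big(\PP_s(\Gamma_{t,n})-\frac1l\Big)^+ .
\]
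This process is continuous, and $r_\tau$ is at most the supremum of the radii $\varrho_{n,l}$ of the nonzero terms. This gives (ii). Since $r_{T^*}=0$, we also get (i).

For (iii), note that $\PP_\sigma(\Gamma_{t,n})=0$ on $\{\sigma<t\}$. Hence $V_t=\{0\}$ a.s.\ on $\Omega_0\cap\{\sigma<t\}$. For rational $h>0$, let $\sigma^h$ be the minimum of $T$ and the first multiple of $h$ larger than $\sigma$. Then $V_{\sigma^h}=\{0\}$ on $\Omega_0$, by Lemma 3(i). Start $\eps$-pairs at $(x,w)$ as in Lemma 3(ii). By \eqref{bound},
\[
\E[|w|\one_{\Omega_0}]\le\E|u_{\sigma^h}|+C(\E[\sigma^h-\tau])^{1/2}.
\]
Let $\eps\to0$, using \eqref{near}, and then let $h\to0$.

For (iv), fix $\delta>0$, $y\in\R^k$, $z\in\R^{k\times d}$, and $w\in\R^k$ with $|w|\le\delta/2$. Let $\vartheta$ be one of the processes $1$, $\sin B^j$, $\cos B^j$. On $[t_0,\sigma_\delta]$ put
\[
X_t=y+zB_t,\qquad u_t=\vartheta_t\,\Pi w\,\one_{\{r_{t_0}>\delta\}}.
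\]
Take a dyadic partition $(t_i)$ of $[t_0,T]$ of mesh $h$, and let $\tau_i=t_i\wedge\sigma_\delta$. On $[\tau_i,\tau_{i+1}]$, let $u^\eps$ solve the BSDE with generator $G_X^\eps$ and terminal value $u_{\tau_{i+1}}$. By (ii) and \eqref{move}, the vector $(X,u,\frac12+|X|^2)$ is admissible at $\tau_{i+1}$. So $(X,u^\eps)$ extends to an $\eps$-pair from $\tau_i$, and \eqref{near} gives $\Pi^\perp u^\eps_{\tau_i}\to0$. That is,
\[
\E_{\tau_i}\int_{\tau_i}^{\tau_{i+1}}\Pi^\perp G_X^\eps(u^\eps)\dd s\to0\quad\text{in $L^2$ as }\eps\to0 .
\]
Lemma 1 on each subinterval gives $\E\int(|u^\eps-u|^2+|(u^\eps-u)^\circ|^2)\dd s=O(h)$, uniformly in $\eps$. Hence the orthogonal projection of $\one_{\{t<\sigma_\delta\}}\Pi^\perp G_X(u)$ onto the adapted step processes of the partition tends to $0$ as $h\to0$. These projections converge to the process itself, so it vanishes.

Take $y,z,w,\delta$ rational and use the continuity of $g$. For a.e.\ $(t,\omega)$ with $t_0<t<\sigma$, every sufficiently short vector $(\vartheta_tw,w\vartheta_t^\circ)$ with $w\in V$ is then a period of the function $\Pi^\perp g(t,\cdot,\cdot)$. Periods form a group, and these vectors generate $V\times V^d$. This proves (iv).\done

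We can now set up the iteration.

\hd{Definition 4} Let $\delta\in(0,1]$ and $\kappa\in(0,\lam\wedge1]$. A \emph{provisional solution} of order $(\delta,\kappa)$ consists of $X,u\in I^2$ on $[t_0,\sigma_\delta]$, a progressively measurable process $a$ with values in $[\kappa,\lam]$, and a random variable $c$, such that $u$ takes values in $V$, the vector $(X_{\sigma_\delta},u_{\sigma_\delta},c)$ is admissible at $\sigma_\delta$, and
\[
u^\bullet=G_X(u)+(\lam-a)u+e\qquad\text{with }|e|\le\kappa\delta/4 .
\]
Its \emph{mass} is $Q:=\E\int_{t_0}^{\sigma_\delta}a\dd s$, and its \emph{cost} is $K:=\|X\|_2^2+\E c$.
\medskip

By Lemma 1, $|u|\le C$ and $\|u\|_2\le C$. By Proposition 3(iv), $e$ takes values in $V$. Distances will be measured in the complete norm
\[
[Y]_\delta:=\E\Big(|Y_{t_0}|^2+\int_{t_0}^{\sigma_\delta}(|Y^\bullet|^2+|Y^\circ|^2)\dd s\Big)^{1/2},
\]
which dominates a multiple of $\E\sup_{[t_0,\sigma_\delta]}|Y|$.

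\hd{Proposition 4} Let a provisional solution of order $(\delta,\kappa)$ be given, and let $0<\delta'<\delta$ and $0<\kappa'\le\kappa/2$. Then there is a provisional solution of order $(\delta',\kappa')$, marked by primes, such that
\begin{align}
&Q'\le\tfrac12Q+\kappa T+\lam\E[\sigma-\sigma_\delta],\qquad K'\le K+C\kappa(1+K),\label{QK}\\
&\E|u'_{t_0}-u_{t_0}|\le\kappa,\qquad[X'-X]_\delta+[u'-u]_\delta\le C\big(\sqrt{Q(1+K)}+\kappa\big).\label{close}
\end{align}

\hd{Proof} {\it Step 1: switching.} On $[t_0,\sigma_\delta]$ put $\bar a=a-\kappa'\ge\kappa/2$ and $b=e/\bar a$. Then $b\in V$ and $|b|\le\delta/2$. Set $\bar a=0$ after $\sigma_\delta$. We let the gap move to $b$ at rate $\bar a$, realizing each move by a Brownian martingale on a short time window.

Let $h=(T-t_0)/n\le1/\lam$, $t_i=t_0+ih$ and $0<\eta<h$. For $1\le i<n$ put $q_i=\int_{t_{i-1}}^{t_i}\bar a\dd s\le\lam h$. Let $b_i$ and $u_i$ be the averages of $b$ and $u$ over $[t_{i-1},t_i]$ with weight $\bar a$, and zero if $q_i=0$. With $\mathcal N$ the standard normal distribution function, put
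\[
\chi_i:=\one\big\{\mathcal N\big((B^1_{t_i+\eta}-B^1_{t_i})/\sqrt\eta\big)<q_i\big\},\qquad\text{so that }\E_{t_i}\chi_i=q_i .
\]
Let $J$ be the first time $t_i+\eta$ with $\chi_i=1$, and $J=\infty$ if there is none. Put $\theta=J\wedge\sigma_\delta$ and $\Lambda=\{J\le\sigma_\delta\}$. Then $\PP(\Lambda)\le\sum_i\E q_i\le Q$.

On $[t_0,\theta]$ define $\tilde u=u+\Delta$, where
\[
\Delta_t:=\int_{t_0}^t\bar a(b-u)\dd s+\sum_{i\ge1:\,t_i\le t}(b_i-u_i)(\E_t\chi_i-q_i).
\]
The sum is a continuous martingale. Hence $\tilde u$ takes values in $V$, and
\begin{equation}\label{newdrift}
\tilde u^\bullet=u^\bullet-\bar a(b-u)=G_X(u)+(\lam-\kappa')u .
\end{equation}
If $t\in[t_i,t_{i+1}]$ and $t\le\theta$, then $\chi_l=0$ for all $l<i$. The earlier terms cancel, and
\begin{equation}\label{cancel}
\Delta_t=\int_{t_i}^t\bar a(b-u)\dd s+(b_i-u_i)\E_t\chi_i ,
\end{equation}
with the last term absent for $i=0$. Therefore
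\[
\E\int_{t_0}^\theta|\Delta|^2\dd s\le Ch,\qquad\|\Delta\|_2^2\le CQ .
\]
Moreover, $\Delta^\circ$ vanishes outside the windows $[t_i,t_i+\eta]$, whose total length is at most $n\eta$. By (H) and H\"older's inequality, $\E\int\phi(|\Delta^\circ|)^2\dd s\le C(n\eta)^{1-\alpha}$. By \eqref{newdrift}, the defect of $\tilde u$ with rate $\lam-\kappa'$ is at most $\phi(|\Delta|)+\phi(|\Delta^\circ|)+\lam|\Delta|$. So this defect tends to $0$ in $L^2$ when first $\eta\to0$ and then $h\to0$.

Define $(w,\tilde c)=(u_{\sigma_\delta},c)$ outside $\Lambda$. On $\Lambda\cap\{J=t_i+\eta\}$ put
\[
w=b_i,\qquad\tilde c=\delta^{-1}|b_i|(1+2|X_\theta|^2).
\]
On $\Lambda$ we have $r_\theta\ge\delta$. So Proposition 3(ii) and \eqref{move}, with $\gamma=|b_i|/\delta$, show that $(X_\theta,w,\tilde c)$ is admissible at $\theta$.

By \eqref{cancel}, on $\Lambda$ the quantity $|\tilde u_\theta-w|$ is at most $Ch$ plus the largest oscillation of $u$ over an interval of length $2h$. Outside $\Lambda$ it is at most $Ch$, unless $\sigma_\delta$ lies in one of the open windows $(t_i,t_i+\eta)$. For fixed $h$, this exception has probability tending to $0$ with $\eta$. Since $\tilde u_\theta-w$ is bounded, it tends to $0$ in $L^2$ in the same iterated limit.

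Finally, $q_i|b_i|\le\kappa\delta h/4$. Hence
\[
\limsup_{\eta\to0}\E[\tilde c\,\one_\Lambda]\le\sum_i\E\big[q_i\delta^{-1}|b_i|(1+2|X_{t_i\wedge\sigma_\delta}|^2)\big]\le C\kappa(1+K).
\]

{\it Step 2: continuation.} Fix $h$ and $\eta$, and put $\tau=\sigma_{\delta'}\ge\theta$. By Lemma 3(ii) there are $(1/m)$-pairs $(X^m,u^m)$ from $\theta$, starting at $(X_\theta,w)$, with $c_\theta(X^m)\le\tilde c+1/m$. By \eqref{near} at the times $t\vee\theta$, we have $\Pi^\perp u^m\to0$ in $L^2({\rm d}\PP\times{\rm d}t)$. By \eqref{ito}, the same holds for $\Pi^\perp(u^m)^\circ$. Proposition 3(iv) shows that on $[\theta,\tau]$ the defect of $\Pi u^m$ equals $\Pi\big((u^m)^\bullet-G_{X^m}(\Pi u^m)\big)$. It therefore tends to $0$ in $L^2$.

By Lemma 3(iii), there are $\eta_m\to0$ such that the state of $(X^m,u^m)$ at $\tau$ is within $\eta_m$ of $\C_\tau$ with probability tending to $1$. On that event let $(x^m,w^m,c^m)$ be a measurable nearest point of $\C_\tau$. Otherwise let it be $(X^m_\tau,0,0)$. This vector is admissible, and
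\[
|x^m-X^m_\tau|\le\eta_m,\qquad c^m\le c_\tau(X^m)+\eta_m,\qquad w^m-\Pi u^m_\tau\to0\ \text{ in }L^2 .
\]

{\it Step 3: correction.} Let $X'$ be the concatenation of $X$ and $X^m$ at $\theta$, plus the martingale $\E_t[x^m-X^m_\tau]$. Put $c'=c^m$, and define
\[
(\bar u_t,a'_t):=\begin{cases}\big(\tilde u_t+\E_t[w-\tilde u_\theta],\ \kappa'\big),&t_0\le t\le\theta,\\ \big(\Pi u^m_t,\ \lam\big),&\theta<t\le\tau .\end{cases}
\]
Then $\bar u$ is an It\^o process with values in $V$. Choose $h$ small, then $\eta$ small, then $m$ large. By Steps 1 and 2, the following can be made arbitrarily small in $L^2$: the two added martingales and their integrands, the difference $\bar u_\tau-w^m$, and the defect of $\bar u$ with base $X'$ and rate $\lam-a'$. Lemma 2, with the fixed value $\eps=\kappa'\delta'/4$, gives a $V$-valued $u'$ with $u'_\tau=w^m$, with defect at most $\eps$, and with $\|u'-\bar u\|_2\le\kappa/2$. So $(X',u',a',c')$ is a provisional solution of order $(\delta',\kappa')$.

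By Proposition 3(i),
\[
Q'\le\kappa'T+\lam\E[\sigma-\theta]\le\kappa T+\lam\E[\sigma-\sigma_\delta]+\tfrac12\PP(\Lambda).
\]
Up to an arbitrarily small error, $K'$ is at most $K+\E[\tilde c\,\one_\Lambda]$. This proves \eqref{QK}. The first inequality in \eqref{close} holds because $\Delta_{t_0}=0$.

On $[t_0,\theta]$ we have $X'=X$ and $u'=u+\Delta$ up to errors of norm at most $\kappa$, and $\|\Delta\|_2\le C\sqrt Q$. The interval $(\theta,\sigma_\delta]$ is empty outside $\Lambda$. By the Cauchy--Schwarz inequality, it contributes at most $C\sqrt{\PP(\Lambda)(1+K+K')}$ to $[X'-X]_\delta+[u'-u]_\delta$. This proves \eqref{close}.\done

\hd{Proof of Proposition 2} Choose an $\F_{t_0}$-measurable $w_0\in\D_{t_0}$ that is nonzero exactly on $\Omega_0$. Since $\sigma_1=t_0$, the vector $(0,w_0,\one_{\Omega_0})$ defines a provisional solution of order $(1,\kappa_0)$ on a trivial interval. Put $\kappa_j=4^{-j}\kappa_0$, with $\kappa_0$ so small that $\sum_j\kappa_j<\E|w_0|$. Put $\delta_0=1$. As $\sigma_\delta\uparrow\sigma$ when $\delta\downarrow0$, we can choose $\delta_j\downarrow0$ with $\E[\sigma-\sigma_{\delta_j}]\le4^{-j}$ for $j\ge1$.

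Proposition 4 produces provisional solutions $(X^j,u^j,a^j,c^j)$ of orders $(\delta_j,\kappa_j)$. By \eqref{QK}, $Q_j=O(2^{-j})$ and $\sup_jK_j<\infty$. By \eqref{close}, the sequence $(X^j,u^j)$ converges in each norm $[\,\cdot\,]_{\delta_i}$. The limit $(X,u)$ is defined on $[t_0,\sigma)$, and its coefficients are square integrable by Fatou's lemma. So it extends to $[t_0,\sigma]$ in $I^2$.

We have $\E\int|a^ju^j|\dd s\le CQ_j\to0$ and $|e^j|\le\kappa_j$. By the continuity of $g$, the limit satisfies $u^\bullet=G_X(u)+\lam u$. By \eqref{close}, $\E|u_{t_0}|\ge\E|w_0|-\sum_j\kappa_j>0$. For $j\ge i$, Proposition 3(iii) and the bound $\|u^j\|_2\le C$ give
\[
\E|u^j_{\sigma_{\delta_i}}|\le\E|u^j_{\sigma_{\delta_j}}|+C(\E[\sigma-\sigma_{\delta_i}])^{1/2}\le C2^{-i}.
\]
Letting $j\to\infty$ and then $i\to\infty$ gives $u_\sigma=0$. Extend $u$ by $0$ and $X$ by $X_\sigma$ on $[\sigma,T]$. This completes the proof of Proposition 2, and with it that of Theorem 1.\done

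\section{A necessary and sufficient condition for stability and examples}

We first take $g=g(y,z)$ deterministic and independent of time. For $z,v\in\R^{k\times d}$ let $\Sigma$ be the $2k\times d$ matrix with blocks $z$ and $v$. For a function $\Phi(t,x,w)$, let $D^2\Phi$ be its Hessian in $(x,w)$, and put
\[
\mathcal L^{z,v}\Phi:=\partial_t\Phi+\tfrac12{\rm tr}(\Sigma^\top D^2\Phi\,\Sigma)-\big\langle\nabla_w\Phi,\ g(x+w,z+v)-g(x,z)\big\rangle .
\]

\hd{(L)} There are nonnegative functions $\Phi_n\in C^{1,2}([0,T]\times\R^{2k})$, each with $\nabla_w\Phi_n$ bounded, such that $\Phi_n(t,x,0)\le1$,
\begin{equation}\label{lyap}
\mathcal L^{z,v}\Phi_n\ge\tfrac14|\nabla_x\Phi_n|^2-|z|^2-1\qquad\text{for all }z,v,
\end{equation}
and $\Phi_n(t,x,w)\to\infty$ whenever $0<t<T$ and $w\ne0$.
\medskip

Letting $|\Sigma|\to\infty$ in \eqref{lyap} shows that $\Phi_n+|x|^2$ is convex in $(x,w)$.

\hd{Theorem 2} Let $g=g(y,z)$ satisfy (H). Then $(W_0^2)$ is equivalent to (L). In particular, (L) holds whenever $(U^2_\lam)$ holds for some $\lam>0$.

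\hd{Proof} Assume (L), and let $L_n$ bound $|\nabla_w\Phi_n|$. Along a $(1/m)$-pair from $t$, the process $\Phi_n(s,X_s,u_s)$ is bounded. By \eqref{lyap}, its forward drift is at least $-|X^\bullet|^2-|X^\circ|^2-1-L_n/m$. Hence
\[
\Phi_n(t,X_t,u_t)\le c_t(X)+(1+T)(1+L_n/m).
\]
So $\Phi_n(t,x,w)\le c+1+T$ on $\C_t$, for every $n$. This forces $V_t=\{0\}$ for $0<t<T$. Lemma 4(i) and Proposition 1 give $(W_0^2)$.

Conversely, assume (S). For $s\ge0$ and $\pi=(x,w)$, define
\[
N_n(s,\pi):=\inf\E\Big[\int_0^s\big(|X^\bullet|^2+|X^\circ|^2+n|u^\bullet-G_X(u)|\big)\dd t+n|u_s|\Big],
\]
the infimum being over $X,u\in I^2$ on $[0,s]$ that start at $\pi$. Constant processes give $0\le N_n\le n(|w|+s\phi(|w|))$. For fixed coefficients, the expectation is continuous in $(s,\pi)$. It is also uniformly continuous in $\pi$, uniformly in the coefficients. So $N_n$ is upper semicontinuous, and uniformly continuous in $\pi$.

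Fix constants $b,\beta,z,v$. Put $P_t=\pi+(-bt+zB_t,\,-\beta t+vB_t)$ and $H(x,w)=g(x+w,z+v)-g(x,z)$. Then
\begin{equation}\label{dpp}
N_n(s+h,\pi)\le\E\Big[\int_0^h\big(|b|^2+|z|^2+n|\beta-H(P_t)|\big)\dd t+N_n(s,P_h)\Big].
\end{equation}
To see this, follow $P$ up to time $h$. Cover a large ball by finitely many small sets. On each of them continue with a translate of a nearly optimal pair driven by $B_{h+\cdot}-B_h$, and outside the ball continue with constant processes.

Let $\psi$ be a smooth probability density with compact support in $(0,\delta)\times\{|\pi'|<\delta\}$, and put
\[
\Phi_n(t,\pi):=\int N_n(T-t+s,\pi+\pi')\,\psi(s,\pi')\dd s\dd\pi' .
\]
The increments of $P$ do not depend on $\pi$, so we can average \eqref{dpp} against $\psi$, divide by $h$ and let $h\to0$. This gives
\[
\partial_t\Phi_n+\tfrac12{\rm tr}(\Sigma^\top D^2\Phi_n\Sigma)-\langle b,\nabla_x\Phi_n\rangle-\langle\beta,\nabla_w\Phi_n\rangle+|b|^2+|z|^2+n|\beta-H|+2n\phi(2\delta)\ge0 .
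\]
Letting $|\beta|\to\infty$ shows that $|\nabla_w\Phi_n|\le n$. Choose $\delta\le1/n$ so small that $2n\phi(2\delta)\le1$ and $\Phi_n(t,x,0)\le1$. The choices $\beta=H$ and $b=\frac12\nabla_x\Phi_n$ give \eqref{lyap}.

Suppose that $\Phi_n(t,x,w)$ is bounded along a subsequence, where $0<t<T$ and $w\ne0$. Then $N_n(s_n,\pi_n)$ is bounded for some $(s_n,\pi_n)\to(T-t,x,w)$. Shifting nearly optimal pairs to $[T-s_n,T]$, we get pairs starting at $\pi_n$, with bases bounded in $I^2$, whose terminal gaps and defects tend to $0$ in $L^1$. Lemma 2 with $p=1$ turns them into $\eps_n$-pairs, $\eps_n\to0$, whose initial gaps tend to $w$ in $L^1$. Extend these to $[0,T]$ with a constant base, solving $u^\bullet=G_X^{\eps_n}(u)$ for the gap. This contradicts (S).\done

We end with two examples, both with $T=1$. The first shows that the critical rate can be finite.

\hd{Example 1} Let $k=1$. Call $[0,1]$ an interval of level $1$. Cut each interval of level $l$ into $N_l$ equal cells, with $N_l$ chosen below. The open middle fifth of each cell is an \emph{active part} of level $l$, and the two remaining pieces are intervals of level $l+1$. Put
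\[
p_1=1/N_1,\qquad p_{l+1}=p_l/(3N_{l+1}),\qquad v_l=\tfrac53\big(\tfrac56\big)^{l-1}.
\]
Define $h(s,y)=v_l\min\{1,3\,\dist(y/p_l,\mathbb Z)\}$ if $s$ is in an active part of level $l$, and $h=0$ otherwise. Since $v_l\to0$, the generator $g(t,y)=h(1-t,y)$ satisfies (H). We show that $\lam_1^*=\lam_2^*=0$.

Let $m(0)=0$, and let $m$ be absolutely continuous with slope $v_l$ on the active parts of level $l$; these parts together have full measure. Then $m$ increases by $p_l/3$ on each of the three pieces of a cell of level $l$. At the left end of such a cell, $m$ is a multiple of $p_l$. Hence $m'=h(s,m)$ a.e. So $0$ and $m(1-t)$ are two solutions for $\lam=0$ and zero data.

Let $\lam<0$, and let $u$ be the difference of two solutions with common data. Then $u$ and $u^\bullet$ are bounded, by Gronwall's inequality. Consider a time interval corresponding to an interval of level $l$. There $g$ is $p_l$-periodic in $y$. For an integer $j\ge1$ we have $u^\bullet\le\phi(u-jp_l)+\lam jp_l<0$ whenever $u$ is slightly above $jp_l$.

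Suppose that $u_{t'}\le jp_l$. Then $u_t\le jp_l+C(t'-t)$ for $t\le t'$. For $t$ close to $t'$, stopping at the first time after $t$ at which $u\le jp_l$ gives $u_t\le jp_l$. Iterating, and arguing symmetrically for $-u$, we see that $\|u_t\|_\infty$ grows by at most $p_l$ across such an interval.

Outside these intervals $g$ is Lipschitz. Its Lipschitz constant there, and the number of intervals of level $l$, depend only on $N_1,\dots,N_{l-1}$. Hence $|u|\le R_lp_l\le R_l/N_l$, where $R_l$ depends only on $N_1,\dots,N_{l-1}$. Choosing $N_l\ge lR_l$ gives $u=0$. So uniqueness holds for $\lam<0$. By Theorem 1, the equation is well posed for $\lam<0$, and uniqueness fails for every $\lam\ge0$.
\medskip

The second example shows that the theorem of Jia and Yu \cite{JY} does not extend to systems.

\hd{Example 2} Let $k=3$, write $y=(w,c,e)$, and put $\psi(x)={\rm sign}(x)\sqrt{|x|\wedge1}$. For $s\in[0,6)$ define $F(s,y)$ in six successive phases of unit length:
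\[
\begin{array}{lll}
1:\ \big(2(1\wedge40e^+)\psi(w),\,0,\,0\big),&2:\ \big(0,\,1\wedge|1-|w||,\,0\big),&3:\ \big(0,\,1\wedge|w|,\,0\big),\\[3pt]
4:\ \big(-6\psi(w),\,2\psi(c^+),\,-6\psi(e)\big),&5:\ \big(0,\,0,\,1\wedge(1-c)^+\big),&6:\ \big(0,\,-6\psi(c),\,0\big).
\end{array}
\]
For $n\ge1$ let $a_n=40^{-n}$. On the block $(1-2^{1-n},1-2^{-n}]$ put
\[
\tilde g(t,y)=6\cdot2^na_n\,F(s,y/a_n),\qquad s=6\cdot2^n(1-2^{-n}-t).
\]
This function is deterministic, bounded and uniformly $\frac12$-H\"older in $y$. Take $\xi=0$, $\lam=0$, $f_t=\tilde g(t,0)$ and $g=\tilde g-f$. We show that \eqref{bsde} has exactly one solution, and that this solution is unstable. In block $n$ we measure $y$ in units of $a_n$ and follow the backward time $s$.

Consider any solution. Each coordinate is at most $36\sum_{m>n}a_m/a_n<1$ in absolute value at $s=0$. Hence $|w|\le3$ and $|e|\le1$ at the start of phase 4, and $|c|\le5$ at the start of phase 6. The equation $x'=-6\psi(x)$ brings $[-5,5]$ to $0$ in unit time. By the comparison theorem for scalar monotone generators, $w=e=0$ at the end of phase 4 and $c=0$ at the end of phase 6. So $w=c=0$ at both ends of every block.

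Since $w$ is continuous, it cannot have $|w|=1$ throughout phase 2 and vanish throughout phase 3. Hence $c>0$ a.s.\ at the start of phase 4, and $c$ stays positive during that phase. Apply It\^o's formula to the concave function $\Psi(c)=\int_0^c{\rm d}x/(2\psi(x))$, which has $\Psi(1)=1$. It gives $c\ge1$ at the end of phase 4, and so throughout phase 5. Thus $e=0$ at the end of every block, and hence also at the start of every block. It follows that $w\equiv e\equiv0$. Then $c$ is deterministic: it rises to $1$ in phase 2, rises to $3$ in phase 4, and returns to $0$ in phase 6. This process is the unique solution, and $y_0=0$.

Now fix $N$ and let $Y^N=(0,0,a_{N+1})$ on $[1-2^{-N},1]$. In each block $n\le N$, let $\varsigma_n$ be the sign of an increment of $B^1$ over a short window in phase 3, adjacent to phase 2. In real time this window precedes phases 1 and 2. Define $Y^N$ in the block as follows.
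\begin{itemize}
\item The coordinate $w$ equals $\varsigma_ns^2$ in phase 1, $\varsigma_n$ in phase 2, $\E_t\varsigma_n$ in the window, and $0$ afterwards.
\item The coordinate $c$ is $0$.
\item The coordinate $e$ equals $1/40$ in phases 1--3, falls to $0$ in phase 4 along $e'=-6\psi(e)$, and rises to $1$ in phase 5.
\end{itemize}
The blocks match because $a_n=a_{n-1}/40$. The equation is violated, by a bounded amount, only in the windows and on $[1-2^{-N},1]$. If the total length of the windows tends to $0$, then $Y^N$ solves \eqref{bsde} for data tending to $(\xi,f)$ in $\mathbb D^2$. However, $Y^N_0=(0,0,1/40)$ for every $N$.

\begin{thebibliography}{99}
\bibitem{BMO} K. Bahlali, B. Mezerdi, Y. Ouknine, Prevalence of backward stochastic differential equations with unique solution, J. Appl. Math. Stoch. Anal. 2004 (2004) 123--136.
\bibitem{BDHPS} Ph. Briand, B. Delyon, Y. Hu, E. Pardoux, L. Stoica, $L^p$ solutions of backward stochastic differential equations, Stochastic Process. Appl. 108 (2003) 109--129.
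\bibitem{DLS} C. De Lellis, L. Sz\'ekelyhidi, The Euler equations as a differential inclusion, Ann. of Math. 170 (2009) 1417--1436.
\bibitem{Fan} S. Fan, Existence, uniqueness and stability of $L^1$ solutions for multidimensional BSDEs with generators of one-sided Osgood type, arXiv:1701.04152.
\bibitem{FJD} S. Fan, L. Jiang, M. Davison, Existence and uniqueness result for multidimensional BSDEs with generators of Osgood type, Front. Math. China 8 (2013) 811--824.
\bibitem{Ham} S. Hamad\`ene, Multidimensional backward stochastic differential equations with uniformly continuous coefficients, Bernoulli 9 (2003) 517--534.
\bibitem{Har} P. Hartman, Ordinary Differential Equations, Wiley, New York, 1964.
\bibitem{JY} G. Jia, Z. Yu, The equivalence between uniqueness and continuous dependence of solution for BSDEs with continuous coefficient, arXiv:0803.3660.
\bibitem{KN} H. Kaneko, S. Nakao, A note on approximation for stochastic differential equations, S\'eminaire de Probabilit\'es XXII, Lecture Notes in Math. 1321, Springer, 1988, 155--162.
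\bibitem{Ken} W. S. Kendall, Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence, Proc. London Math. Soc. 61 (1990) 371--406.
\bibitem{KR} T. Klimsiak, M. Rzymowski, A priori estimates for multidimensional BSDEs with integrable data, arXiv:2208.03590.
\bibitem{Kry} N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, Probab. Theory Related Fields 117 (2000) 1--16.
\bibitem{Mao} X. Mao, Adapted solutions of backward stochastic differential equations with non-Lipschitz coefficients, Stochastic Process. Appl. 58 (1995) 281--292.
\bibitem{Oka} H. Okamura, Condition n\'ecessaire et suffisante remplie par les \'equations diff\'erentielles ordinaires sans points de Peano, Mem. Coll. Sci. Kyoto Imp. Univ. Ser. A 24 (1942) 21--28.
\bibitem{PP} E. Pardoux, S. Peng, Adapted solution of a backward stochastic differential equation, Systems Control Lett. 14 (1990) 55--61.
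\bibitem{RW} R. T. Rockafellar, R. J.-B. Wets, Variational Analysis, Springer, Berlin, 1998.
\bibitem{Wang} S. Wang, Universal existence and generic uniqueness for quadratic BSDE systems in a two-player stochastic differential game, arXiv:2609.29762.
\end{thebibliography}
\end{document}
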